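\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}[theorem]{Main Theorem}
\newtheorem{mainob}[theorem]{Main Obstruction Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbf Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\PL}{A_{\mathrm{PL}}}
\newcommand{\tN}{\widetilde N}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\RDer}{RDer}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\ad}{ad}

\begin{document}

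\title{The Representation Problem\\ for Rational Homotopy Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The deformations, self-equivalences and fibrations of a simply connected rational homotopy type are controlled by one differential graded Lie algebra, the derivations of a model $A$. Schlessinger and Stasheff asked whether every dg Lie algebra $D$ of finite type arises in this way. We show that the answer is no: the Lie algebra of a non-abelian group, of a non-trivial linear representation or of a singular quadratic cone never occurs for a space of finite type. We then show that the answer is yes when the $A$-module structure of the derivations is taken into account. If $D$ is algebraic in degree zero, it acts on a model $A$, as highly connected as we wish, so that $A\hot D\to\Der A$ is a quasi-isomorphism. The case $D=0$ gives spaces with no infinitesimal automorphisms or deformations in any degree.
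\end{abstract}

\tableofcontents

\section{Introduction}

A simply connected rational homotopy type has a tangent Lie algebra, the dg Lie algebra $\Der A$ of all derivations of a Sullivan model $A$. Its cohomology holds the first order deformations of the homotopy type in degree $1$ and their obstructions in degree $2$. In degree $0$ it holds the infinitesimal self-equivalences, and in negative degrees the homotopy groups of the classifying space for fibrations. Schlessinger and Stasheff \cite[\S9.4]{SS} end their account of this theory by asking whether every dg Lie algebra of finite type is such a tangent algebra. They call this the general form of the \emph{representation problem}. Their questions about which varieties are moduli spaces, and which spaces are classifying spaces, concern its truncations.

This paper answers the question. As it is posed, the answer is no, and there are counterexamples of dimension two. The cause is that $\Der A$ is a module over $A$. Once we allow for this, the answer is yes: subject to an algebraicity condition in degree zero, every dg Lie algebra of finite type is a \emph{basis}, over $A$, of the tangent algebra of a space.

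The ground field is $\Q$ and differentials have degree $+1$. As in \cite{SS}, a \emph{space} is simply connected and of finite type.

\subsection{Background}

Let $X$ be a space, $A$ a Sullivan model of $X$ and $\pi$ a free Lie model. If $\pi$ has more than one generator, the dg Lie algebras $\Der A$ and $\Der\pi/\ad\pi$ are quasi-isomorphic, and their type depends only on $X$ \cite[\S3]{SS}, \cite{Ta}. The problem is stated in \cite{SS} for the second of them. (If $\pi$ has one generator, that algebra has dimension one, a case which plays no part below.) We write $T_X=\Der A$ for the {\bf tangent algebra}, and call $D$ {\bf representable} if it is quasi-isomorphic to some $T_X$.

Suppose $D$ has finite type and acts on $A$ by derivations. For $a\in A$ and $x\in D$, the multiple $ax$ is again a derivation. Such multiples make up a dg Lie algebra $A\hot D$, with
\begin{gather*}
(A\hot D)^i=\prod_p A^p\otimes D^{i-p},\\
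[a\otimes x,b\otimes y]=a\,x(b)\otimes y\pm b\,y(a)\otimes x\pm ab\otimes[x,y],
\end{gather*}
and the action extends to a map of dg Lie algebras
\[
\rho:A\hot D\longrightarrow\Der A .
\]
We ask that there be no derivations other than these, and no relations among them, up to homotopy.

A condition in degree zero is to be expected, since self-equivalences of minimal models form algebraic groups or limits of such \cite{Su}. We call $D$ {\bf algebraic} if $D^0$ and its adjoint action come from an algebraic group $G$, and the boundaries in $D^0$ from a unipotent subgroup (Definition \ref{def:alg}). This is automatic if $D^0=0$. No bound is placed on the degrees of $D$. A {\bf $D$-model} is a model of a space, with an action of $D$ which preserves the augmentation ideal and integrates to $G$ in degree zero. The simplest is $\Q$.

\begin{main}\label{main}
Let $D$ be an algebraic dg Lie algebra of finite type, $A_0$ a $D$-model and $c\ge2$. There is a $D$-model $A\supset A_0$, which agrees with $A_0$ in degrees less than $c$ and retracts equivariantly onto it, such that
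\[
\rho:A\hot D\longrightarrow\Der A
\]
is a quasi-isomorphism.
\end{main}

\begin{corollary}\label{cor:retract}
Every algebraic $D$ of finite type is a retract of a representable dg Lie algebra. If $H(D)$ is bounded below, then for each $n$ there are a space $X$ and a map $D\to T_X$ which is an isomorphism on $H^p$ for all $p\le n$.
\end{corollary}

\subsection{The failure of exact control}

The corollary suggests letting $n$ tend to infinity. This cannot be done. If the cohomology of $T_X$ stops, then the classes near its top are annihilated by the augmentation ideal of $A$, and such classes have few brackets.

\begin{mainob}\label{obstruction}
Let $i,j\in\{0,1\}$, and let $X$ be a space with $H^p(T_X)=0$ for all $p>i+j$. Suppose that the bracket
\[
H^i(T_X)\otimes H^j(T_X)\longrightarrow H^{i+j}(T_X)
\]
is not zero. Then $X$ is rationally a wedge $Y\vee S^q$ with $Y$ not contractible, and $H^p(T_X)\ne0$ for infinitely many $p<0$.
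\end{mainob}

Taking $(i,j)=(0,0)$, $(0,1)$ and $(1,1)$ gives the following.

\begin{corollary}\label{cor:no}
The following graded Lie algebras, with zero differential, are not representable:
\begin{enumerate}
\item[(a)] a non-abelian Lie algebra $\fg$ in degree $0$;
\item[(b)] $\fg\oplus V$ in degrees $0,1$, where $\fg$ acts non-trivially on $V$;
\item[(c)] $\fg\oplus V\oplus W$ in degrees $0,1,2$, where $[V,V]\ne0$.
\end{enumerate}
\end{corollary}

The free Lie algebra on one generator of degree $1$ is of type (c). It has dimension two and controls the double point $t^2=0$. It is algebraic, as are $\mathfrak{sl}_2$ and the Heisenberg algebra, so these failures have nothing to do with the condition in degree zero.

\subsection{Applications}

With $D=0$, the Main Theorem says that every space is a retract of one whose tangent algebra is acyclic. The larger space can be chosen to agree with the given one through any dimension. Its homotopy type admits no deformation, no infinitesimal automorphism and no non-trivial fibration over a simply connected base.

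The two theorems together describe what happens for the quadratic cones modulo a group which are the basic examples of deformation theory \cite{GM}. Each is the deformation space of a rational homotopy type, with the right infinitesimal automorphisms and no higher ones. But if the cone is singular, every such homotopy type has tangent cohomology above degree $2$. These extra classes can be moved as far up as we please, and they cannot be removed.

We do not obtain a list of the dg Lie algebras which are exactly representable, and we do not treat spaces of infinite type; see \S\ref{questions}.

\subsection{Outline}

In \S\ref{models} we fix our models and introduce the normal complex, which measures the failure of $\rho$ to be a quasi-isomorphism. In \S\ref{functions} we attach to $D$ an algebra of functions, which plays the part of a free orbit.

In \S\ref{rigid} we prove the Main Theorem. The idea is that a simplicial complex is built from points, which cannot be deformed, and that derivations pass to localizations. We approximate a given space by a finite complex $K$ and adjoin a variable for each vertex, so that the stars of the simplices of $K$ can be recovered by localization. A derivation of the enlarged algebra is then forced to be tangent to the orbits along $K$. The construction is repeated infinitely often.

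In \S\ref{top} we prove the Main Obstruction Theorem, by regarding the product of two derivations as a differential operator of order two. In \S\ref{examples} we give examples and some open questions.

Earlier work on the problem treats one range of degrees at a time. In negative degrees it is Schlessinger's question of which spaces are classifying spaces \cite[p.~519]{FHT}. Lupton and Smith \cite{LS} showed that $\mathbf{CP}^2$ and $S^4$ are not realized by fibres with finite dimensional homotopy. Bai, Liu and Zha \cite{BLZ} have extended this to all even spheres, and announce that even spheres are realized once that restriction is dropped. In degree zero, Arkowitz and Lupton \cite{AL} found models with very few self-maps, and Costoya and Viruel \cite{CV} realized all finite groups as groups of self-equivalences. In degrees $1$ and $2$ the problem is a relative of Vakil's Murphy's law \cite{Va}; versions of that law up to retraction go back to Jelisiejew \cite{Je}.

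Our variables indexed by vertices are borrowed from Stanley--Reisner rings \cite{St} and Davis--Januszkiewicz spaces \cite{DJ}. Recovering a complex from the localizations of its face ring is the idea behind Hochster's formula for local cohomology. The algebra $A\hot D$ is a Lie--Rinehart algebra \cite{Ri}. The complex $\Hom_A(P,A)$ of \S\ref{top} was introduced into rational homotopy theory by F\'elix, Halperin and Thomas \cite{Gor}.

\section{Models and their derivations}\label{models}

A dgca is a unital, $\mathbf Z$-graded, differential graded commutative algebra. We write $V^\#$ for the graded dual and $SV$ for the free graded commutative algebra. A complex is {\bf bounded} if it is non-zero in only finitely many degrees. Signs written $\pm$ are given by the Koszul rule.

\subsection{Models}

A {\bf cell extension} of a dgca $R$ is obtained by adjoining a well-ordered family of free generators, the differential of each lying in the algebra generated by $R$ and the earlier ones. A {\bf model} is a cell extension $A=(SZ,d)$ of $\Q$, with $Z$ of finite type and concentrated in degrees $\ge2$. It need not be minimal. Its augmentation ideal is $\bar A$.

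For a finite simplicial complex $K$, let $\PL(K)$ be the dgca of rational polynomial forms. It is bounded and of countable dimension, and restriction to a subcomplex is surjective.

Let $R=\Q\oplus R^{\ge2}$ be a dgca of finite type. It has a functorial model $QR\to R$, which is the construction $A(L(R))$ of \cite[\S3.8]{SS}; see \cite{Qu}. The generators of $QR$ are the Lie words $[r_1|\cdots|r_k]$ in elements of $\bar R$, of degree $\sum|r_i|-k+1$. Additional gradings on $R$, and actions by derivations preserving $\bar R$, are inherited by $QR$.

\begin{lemma}\label{lem:Q}
Let $R=A\oplus I$, where $A$ is a model and $I$ is a dg ideal of finite type in degrees $\ge c\ge2$. Then $A'=A\otimes_{QA}QR$ is a model, obtained from $A$ by adjoining generators of degrees $\ge c$, and $A'\to R$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The algebra $QR$ is freely generated over $QA$ by the words with at least one letter in $I$. These have degree $\ge c$ and span a space of finite type. Order them by length, and in each length put the cycles of the internal differential first. This shows that $QA\to QR$, and hence $A\to A'$, is a cell extension. The map $QR\to A'$ is then a quasi-isomorphism because $QA\to A$ is one. Since $QR\to R$ is also a quasi-isomorphism, so is $A'\to R$.
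\end{proof}

\subsection{Derived derivations}\label{derived}

For a dg module $M$ over a dgca $R$, let $\Der(R,M)$ be the complex of derivations $R\to M$. Fix a functorial cofibrant replacement $\widetilde R\to R$ of dgca's, and put $\RDer(R,M)=\Der(\widetilde R,M)$. This is invariant under quasi-isomorphisms in both variables \cite{Hi}. Call $R$ {\bf good} for $M$ if $\Der(R,M)\to\RDer(R,M)$ is a quasi-isomorphism. We use two standard facts.
\begin{enumerate}
\item[(i)] Cofibrant dgca's, and smooth algebras concentrated in degree $0$, are good for all $M$.
\item[(ii)] If $R\to R'$ is a cell extension and $M$ is an $R'$-module, then $R$ is good for $M$ if and only if $R'$ is.
\end{enumerate}
The second follows on comparing the exact sequence
\[
0\to\Der_R(R',M)\to\Der(R',M)\to\Der(R,M)\to0
\]
with the transitivity triangle, since the term on the left is already derived.

\subsection{The normal complex}

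Let $D$ be a dg Lie algebra of finite type. A {\bf $D$-algebra} is a dgca $R$ with a map of dg Lie algebras $D\to\Der R$. For a dg $R$-module $M$, put $M\hot D=\Hom(D^\#,M)$. Its elements are possibly infinite sums $\sum m_\alpha\otimes x_\alpha$, where $x_\alpha$ runs over a homogeneous basis of $D$. We define
\[
\rho:M\hot D\longrightarrow\Der(R,M),\qquad
\rho\Bigl(\sum m_\alpha\otimes x_\alpha\Bigr)(r)=\sum\pm(x_\alpha r)\,m_\alpha ,
\]
in two cases. The first is that $M$ is bounded, so that $M\hot D=M\otimes D$. The second is that both $R$ and $M$ are bounded below. Then the degrees of the $x_\alpha$ which occur are bounded above, while $x_\alpha r=0$ for $|x_\alpha|\ll0$, so the sum on the right is finite. No action of $D$ on $M$ is needed.

\begin{definition}
The {\bf normal complex} $N(R,M)$ is the mapping cone of $\rho$. The {\bf derived normal complex} $\tN(R,M)$ is the mapping cone of the composite $M\hot D\to\Der(R,M)\to\RDer(R,M)$.
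\end{definition}

Both are covariant in $M$ and contravariant for equivariant maps in $R$. The second is invariant under quasi-isomorphisms in either variable. The natural map $N(R,M)\to\tN(R,M)$ is a quasi-isomorphism when $R$ is good for $M$, in particular when $R$ is a model. The Main Theorem asserts that $N(A,A)$ is acyclic.

\section{Algebraic dg Lie algebras and their functions}\label{functions}

Following \cite{SS}, let $D[d]$ be the graded Lie algebra obtained from $D$ by adjoining its differential as an element $d$ of degree $1$, with $[d,d]=0$. A dg $D$-module is the same as a graded $D[d]$-module.

\begin{definition}\label{def:alg}
A dg Lie algebra $D$ of finite type is {\bf algebraic} if we are given a connected linear algebraic group $G$ over $\Q$, with Lie algebra $D^0$, such that
\begin{enumerate}
\item the adjoint action of $D^0$ on each $D[d]^i$ integrates to a rational representation of $G$, and
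\item the subalgebra $\fb=dD^{-1}$ is the Lie algebra of a unipotent subgroup $B$ of $G$.
\end{enumerate}
A dg $D$-module is {\bf admissible} if it is bounded below, of finite type, and the action of $D^0$ in each degree integrates to a rational representation of $G$. A {\bf $D$-model} is a model $A$ with an admissible action of $D$ by derivations preserving $\bar A$.
\end{definition}

Tensor products, submodules and quotients of admissible modules are admissible. Through \S\ref{rigid}, $D$ is algebraic.

\subsection{The algebra of matrix coefficients}

Let $U$ be the enveloping algebra of $D$. Its dual $U^\#$ is a dgca with augmentation $e(f)=f(1)$, and $D$ acts on it by the derivations $(xf)(u)=\pm f(ux)$. An element $v$ of a module and a functional $\lambda$ on that module give a matrix coefficient $u\mapsto\pm\lambda(uv)$ in $U^\#$.

\begin{definition}
The {\bf function algebra} $\cO\subset U^\#$ is the span of the matrix coefficients of the admissible modules.
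\end{definition}

It is a $D$-algebra, because admissible modules are closed under tensor product, and it is the union of its admissible submodules. Let $U^+$, $U^0$, $U^-$ be the enveloping algebras of $D^{>0}$, $D^0$, $D^{<0}$. Multiplication $U^+\otimes U^0\otimes U^-\to U$ is an isomorphism of graded coalgebras, and $U^\pm$ have finite type. Since $G$ is connected, its coordinate ring $O(G)$ is a subalgebra of $(U^0)^\#$.

\begin{lemma}\label{lem:cell}
As a graded algebra, $\cO=(U^+)^\#\otimes O(G)\otimes(U^-)^\#$. In particular $\cO$ is a union of countably many admissible submodules.
\end{lemma}

\begin{proof}
Consider $\lambda(u_+u_0u_-v)$ for an admissible module. Since the module is bounded below, $u_-v=0$ and $\lambda\circ u_+=0$ outside finitely many degrees of $U^-$ and $U^+$. The dependence on $u_0$ is through matrix coefficients of $G$. This gives one inclusion.

For the other, let $V$ be a finite dimensional rational representation of $G$. Let $F$ be the quotient of $U(D[d]^{\ge0})\otimes_{U^0}V$ by its part of degree greater than $k$. It is a finite dimensional dg module over $D^{\ge0}$, rational over $G$, and it contains $(U^+)^{\le k}\otimes V$. As $V$ and $k$ vary, the matrix coefficients of these modules span $(U^+)^\#\otimes O(G)$. The coinduced module
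\[
\Hom_{U(D^{\ge0})}(U,F)\cong F\otimes(U^-)^\#
\]
is admissible. For $\phi$ in this module and $\mu\in F^\#$, it has the matrix coefficient $u_+u_0u_-\mapsto\pm\mu(u_+u_0\phi(u_-))$. These span the stated tensor product.
\end{proof}

\begin{lemma}\label{lem:coaction}
Let $A$ be a $D$-model and $\varphi:A\to E$ a map to a bounded dgca. Let $D$ act on $E\otimes\cO$ through $\cO$. There is a map of $D$-algebras $\tilde\varphi:A\to E\otimes\cO$, natural in $E$, with $(1\otimes e)\tilde\varphi=\varphi$.
\end{lemma}

\begin{proof}
The formula $\tilde\varphi(a)(u)=\pm\varphi(ua)$ defines an equivariant chain map $A\to\Hom(U,E)$. It is multiplicative because $D$ acts by derivations. As $A$ has finite type and $E$ is bounded, $\varphi$ has finite rank. Hence $\tilde\varphi(a)$ is a finite sum of elements of $E$ times matrix coefficients of $A$.
\end{proof}

\subsection{A free orbit has no normal directions}

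\begin{proposition}\label{prop:orbit}
Let $M$ be a bounded complex, made into an $\cO$-module through $e$. Then $\tN(\cO,M)$ is acyclic.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:cell} and the Poincar\'e--Birkhoff--Witt theorem, the indecomposables of $\cO$ at $e$ are $D^\#$. Thus $\rho:M\otimes D\to\Der(\cO,M)$ is an isomorphism, and it remains to show that $\cO$ is good for $M$.

Both $D^{\ge0}$ and $\fn=\fb\oplus D^{<0}$ are dg subalgebras of $D$. Restricting functions to their enveloping algebras gives quotient dgca's of $\cO$,
\[
\cO_{\ge0}=(U^+)^\#\otimes O(G),\qquad \cO_\fn=O(B)\otimes(U^-)^\# .
\]
The first is free over $O(G)$ on generators of negative degree, so it is a cell extension of $O(G)$. For the second, note that $\fb$ acts nilpotently on each $\fn^i$. The Campbell--Hausdorff formula for $\fn$ is therefore polynomial in each degree, and $\cO_\fn$ is the algebra of polynomials in exponential coordinates. In other words, the symmetrization isomorphism of dg coalgebras $S\fn\to U\fn$ identifies $\cO_\fn$ with the free dgca on the complex $\fn^\#$. By \S\ref{derived}, $\cO_{\ge0}\otimes\cO_\fn$ is good.

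Multiplication $U(D^{\ge0})\otimes U\fn\to U$ is dual to a map of augmented dgca's
\[
\cO\longrightarrow\cO_{\ge0}\otimes\cO_\fn .
\]
As a graded algebra the target is $\cO\otimes O(B)$, because $(g,b)\mapsto(gb,b)$ is an automorphism of the variety $G\times B$. Choose coordinates $t_1,\dots,t_r$ on the unipotent group $B$ with $\fb\,t_k\subset\Q[t_1,\dots,t_{k-1}]$. If $y_\alpha$ is a basis of $D^{-1}$, with dual basis $y^\alpha\in(U^-)^\#$, then in $\cO_\fn$ we have
\[
dt_k=\pm\sum_\alpha\bigl((dy_\alpha)t_k\bigr)\,y^\alpha .
\]
This lies in $\cO[t_1,\dots,t_{k-1}]$. So the map is a cell extension, and $\cO$ is good for $M$ by \S\ref{derived}(ii).
\end{proof}

\section{Rigid extensions: the Main Theorem}\label{rigid}

\subsection{Stars of simplices}

Let $K$ be a finite simplicial complex. The letters $\sigma,\tau$ denote its non-empty simplices. Let $K_\sigma$ be the closed star of $\sigma$, the subcomplex of all simplices whose union with $\sigma$ is a simplex, and put
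\[
E_\sigma=\PL(K_\sigma).
\]
Each $K_\sigma$ is contractible. For $\sigma\subset\tau$ there is a surjective restriction $E_\sigma\to E_\tau$.

Suppose we are given complexes $F(\sigma,\tau)$ for $\sigma\subset\tau$, contravariant in $\sigma$ and covariant in $\tau$. Let $\Tot F$ be the total complex of
\[
p\longmapsto\prod_{\sigma_0\subsetneq\dots\subsetneq\sigma_p}F(\sigma_0,\sigma_p),
\]
with the alternating sum of the maps which omit one $\sigma_k$. There are finitely many chains, so $\Tot F$ is acyclic if every $F(\sigma,\tau)$ is. A family of cocycles $z_\sigma\in F(\sigma,\sigma)$ is a cocycle of $\Tot F$ provided $z_\sigma$ and $z_\tau$ have the same image in $F(\sigma,\tau)$ whenever $\sigma\subset\tau$. We write $\Tot E$ for the case $F(\sigma,\tau)=E_\tau$.

\begin{lemma}\label{lem:stars}
Restriction $\PL(K)\to\Tot E$ is a quasi-isomorphism of bounded $\PL(K)$-modules.
\end{lemma}

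\begin{proof}
For a subcomplex $L$, compare $\PL(L)$ with the total complex of the system $\PL(L\cap K_\tau)$, by induction on the number of simplices of $L$. Adding a simplex $\xi$ changes the first by $\PL(\xi,\partial\xi)$. It changes the second by the tensor product of this with the cochains of the poset $\{\tau:\xi\in K_\tau\}$. That is the poset of simplices of $K_\xi$, which is contractible.
\end{proof}

\subsection{The extension}

\begin{proposition}\label{prop:step}
Let $A$ be a $D$-model, $\varphi:A\to\PL(K)$ a map of dgca's and $c\ge2$. There are a $D$-model $A'$, obtained from $A$ by adjoining generators of degrees $\ge c$, and an equivariant retraction $r:A'\to A$, with the following property. The map
\[
N(A',A')\longrightarrow N(A,\PL(K)),
\]
which restricts derivations to $A$ and applies $\varphi r$ to the coefficients, is zero on cohomology.
\end{proposition}

\begin{proof}
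\emph{Step 1: one variable for each vertex.}
Put $C_\sigma=E_\sigma\otimes\cO$. By Lemma \ref{lem:coaction} there are maps of $D$-algebras $\tilde\varphi_\sigma:A\to C_\sigma$, compatible with restriction. For each vertex $v$ take a variable $s_v$ of even degree $\ge c$, killed by $d$ and by $D$. The {\bf weight} of a monomial $s^m=\prod s_v^{m_v}$ is the vector $m$, and $\sigma(m)$ denotes the set of $v$ with $m_v>0$. Form the $D$-algebra
\[
\mathcal G=A\ \oplus\bigoplus_{\sigma(m)\in K,\ m\ne0}C_{\sigma(m)}\,s^m .
\]
Here $A$ acts on the other summands through the $\tilde\varphi_\sigma$. The product of $fs^m$ and $f's^{m'}$ is obtained by restricting $f$ and $f'$ to $C_{\sigma(m+m')}$, and is zero if $\sigma(m+m')$ is not a simplex.

We next cut $\mathcal G$ down to finite type. By Lemma \ref{lem:cell}, each $C_v$ is the union of a sequence of admissible submodules $F_{v,1},F_{v,2},\dots$. Choose exponents $n_{v,k}\ge1$ so large that $F_{v,k}\,s_v^{n_{v,k}}$ lies in degrees $\ge c+k$. Let $R\subset\mathcal G$ be the subalgebra generated by $A$, the $s_v$ and all the $F_{v,k}\,s_v^{n_{v,k}}$. It is an admissible $D$-algebra, graded by weight. We have $R=A\oplus I$, where the ideal $I$ of non-zero weights lies in degrees $\ge c$.

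Let $A'=A\otimes_{QA}QR$, as in Lemma \ref{lem:Q}. This is a $D$-model, graded by weight, and its part of weight zero is $A$. Let $r$ be the projection onto that part. The quasi-isomorphism $A'\to R$ is equivariant and preserves weights. We write $s_v$ also for the generator $[s_v]$ of $A'$, which is killed by $d$ and by $D$.

\emph{Step 2: localization recovers the stars.}
Put $s_\sigma=\prod_{v\in\sigma}s_v$. The part of weight zero of $R[s_\sigma^{-1}]$ is $C_\sigma$. Indeed, it is the union in $C_\sigma$ of the coefficients of the powers $s_\sigma^k$ in $R$. If $v\in\sigma$, every element of $C_\sigma$ is the restriction of an element of some $F_{v,k}$, and so is such a coefficient.

Let $C'_\sigma$ be the part of weight zero of $A'[s_\sigma^{-1}]$. The $C'_\sigma$ form a diagram of $D$-algebras under $A$. Since localization is exact, we have quasi-isomorphisms of $D$-algebras
\[
C'_\sigma\longrightarrow C_\sigma\longleftarrow\cO ,
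\]
the second because $K_\sigma$ is contractible. For $\sigma\subset\tau$, make $E_\tau$ a module over these algebras through $1\otimes e:C_\sigma\to E_\sigma$. Then $\cO$ acts on $E_\tau$ through $e$. By Proposition \ref{prop:orbit}, every $\tN(C'_\sigma,E_\tau)$ is acyclic. Hence
\begin{equation}\label{eq:acyclic}
\Tot\tN(C'_\sigma,E_\tau)\ \text{ is acyclic.}
\end{equation}

\emph{Step 3: derivations localize.}
Let $(\theta,\mu)$ be a cocycle of $N(A',A')$, with $\theta\in\Der A'$ and $\mu\in A'\hot D$. Its component of weight zero is again a cocycle, and has the same image in $N(A,A)$. So we may assume that $\theta$ preserves weights and that $\mu\in A\hot D$.

By the quotient rule, $\theta$ extends uniquely to $A'[s_\sigma^{-1}]$. The extension preserves weights, so it restricts to a derivation $\theta_\sigma$ of $C'_\sigma$. These derivations commute with the maps $A\to C'_\sigma\to C'_\tau$. Since $D$ kills the $s_v$, the extension of $\rho(\mu)$ is given by the same formula as $\rho(\mu)$ itself. By uniqueness of extensions, the cocycle condition $[d,\theta]=\pm\rho(\mu)$ therefore continues to hold on $C'_\sigma$.

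Apply the map $C'_\sigma\to E_\sigma$ to the values of $\theta_\sigma$ and to the coefficients of $\mu$. We obtain cocycles
\[
z_\sigma\in N(C'_\sigma,E_\sigma),
\]
and $z_\sigma$ and $z_\tau$ have the same image in $N(C'_\sigma,E_\tau)$. They define a cocycle $z$ of the complex \eqref{eq:acyclic}, which must be a coboundary.

Now restrict along the maps $A\to C'_\sigma$. The image of $z$ is a coboundary in
\[
\Tot\tN(A,E_\tau)=\tN(A,\Tot E).
\]
Because $(1\otimes e)\tilde\varphi_\sigma$ is the restriction of $\varphi$ to $K_\sigma$, this image is also the image of $(\theta,\mu)$ under
\[
N(A',A')\longrightarrow N(A,\PL(K))\longrightarrow\tN(A,\Tot E).
\]
The last arrow is a quasi-isomorphism, by Lemma \ref{lem:stars} and the fact that $A$ is a model. So $(\theta,\mu)$ is already a coboundary in $N(A,\PL(K))$.
\end{proof}

\subsection{Proof of the Main Theorem}

We construct $D$-models $A_0\subset A_1\subset\cdots$. Given $A_j$, put $M_j=A_j/A_j^{>j}$. This is a simply connected dgca of finite dimension, so it has the rational homotopy type of a finite simplicial complex $K_j$ \cite[\S\S9, 17]{FHT}. Factor $A_j\to M_j$ through a relative Sullivan model $M'_j$. We then have quasi-isomorphisms
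\begin{equation}\label{eq:zigzag}
M_j\longleftarrow M'_j\longrightarrow\PL(K_j)
\end{equation}
of non-negatively graded dgca's under $A_j$. Let $A_{j+1}$ be given by Proposition \ref{prop:step} for the resulting map $A_j\to\PL(K_j)$, with new generators of degrees $\ge c+j$.

The union $A=\bigcup A_j$ is a $D$-model which agrees with $A_j$ in degrees less than $c+j$. Composing the retractions gives an equivariant retraction of $A$ onto each $A_j$. We have $A/A^{>j}=M_j$. A derivation is determined by its values on generators, so
\[
N(A,A)=\varprojlim_j N(A_j,M_j).
\]
Each complex on the right has finite type. Inverse limits of finite dimensional vector spaces are exact, and therefore
\[
H\bigl(N(A,A)\bigr)=\varprojlim_j H\bigl(N(A_j,M_j)\bigr).
\]
The $j$-th projection factors as
\[
N(A,A)\to N(A_{j+1},A_{j+1})\to N(A_j,A_j)\to N(A_j,M_j).
\]
By \eqref{eq:zigzag}, the last arrow has the same kernel in cohomology as the map to $N(A_j,\PL(K_j))$. By Proposition \ref{prop:step}, the projection is zero on cohomology. This holds for all $j$, so $N(A,A)$ is acyclic. \qed

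\begin{proof}[Proof of Corollary \ref{cor:retract}]
Take $A_0=\Q$. Since $D$ preserves $\bar A$, the augmentation gives a map of dg Lie algebras $A\hot D\to D$, left inverse to the inclusion of $D$. Its kernel $\bar A\hot D$ has cohomology $\Hom(H(D)^\#,H(\bar A))$. If $H^p(D)=0$ for $p<-b$, this vanishes in degrees less than $c-b$, and we choose $c>n+b$.
\end{proof}

\begin{remark}
The realization of $M_j$ by a simplicial complex is where the ground field $\Q$ is used, and the use is essential. Over a field with a derivation $\partial$, extend $\partial$ to a $\Q$-linear derivation $\tilde\partial$ of a model $A$. Then $[\tilde\partial,d]$ defines the Kodaira--Spencer class in $H^1(\Der A)$. If $A_0$ is a retract of $A$, the class of $A$ maps to that of $A_0$. So a model with a non-zero Kodaira--Spencer class is not a retract of one with acyclic tangent algebra.
\end{remark}

\section{The top of the tangent algebra: the Main Obstruction Theorem}\label{top}

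In this section $A=(SZ,d)$ is the minimal model of a non-contractible space $X$, and $n\ge2$ is the lowest degree of $Z$. Let $\delta:A\to\Omega$ be the universal derivation. The module $\Omega$ is semifree on $\delta Z$, and
\[
T=\Der A=\Hom_A(\Omega,A).
\]
We regard $Z=\bar A/\bar A^2$ as an $A$-module with trivial action and zero differential. The {\bf linear part} $\ell:A\to Z$ is then a closed derivation. Let $P\to\Q$ be a minimal semifree resolution over $A$. It has the generator $1$ in degree $0$, and all its other generators have positive degree.

\subsection{Spheres as wedge summands}

\begin{lemma}\label{lem:sphere}
Suppose there is a closed $A$-linear map $\epsilon:P\to A$ of degree $q$ with $\ell(\epsilon(1))\ne0$. Then $X$ is rationally a wedge $Y\vee S^q$.
\end{lemma}

\begin{proof}
Choose $\alpha:Z^q\to\Q$ with $\alpha\ell(\epsilon(1))=1$. The closed derivation $\alpha\ell:A\to\Q$ lifts to a closed derivation $\xi:A\to P$. Then $\eta=\epsilon\xi$ is a closed derivation of $A$ of degree $0$. On cohomology it is the projection of rank one
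\[
[a]\longmapsto\alpha\ell(a)\,[\epsilon(1)].
\]
There are exact sequences $H^p(A)\to Z^p\to H^{p+1}(SZ^{<p})$, compatible with $\eta$. By induction on $p$, they show that all eigenvalues of $\eta$ are non-negative integers. The generalized eigenspaces thus give a grading $A=\bigoplus_{w\ge0}A_{(w)}$ of the dgca $A$. The complex $A_{(w)}$ is acyclic for $w\ge2$, and $H(A_{(1)})$ is spanned by $[\epsilon(1)]$.

Let $h$ have degree $q$, with $h^2=0$ and $\bar A_{(0)}h=0$. Map $A$ to $A_{(0)}\oplus\Q h$ by the identity in weight $0$, by $a\mapsto\alpha\ell(a)h$ in weight $1$, and by zero in higher weights. This is a quasi-isomorphism of dgca's, and the target represents a wedge with $S^q$.
\end{proof}

\begin{lemma}\label{lem:wedge}
If $X=Y\vee S^q$ with $Y$ not rationally contractible, then $H^p(T)\ne0$ for infinitely many $p<0$.
\end{lemma}

\begin{proof}
A Lie model of $X$ is the free product $\pi$ of a model $\pi_Y$ of $Y$ with the free Lie algebra on a cycle $a$. Evaluation at $a$ maps $H(\Der\pi)$ onto $H(\pi)$, and takes the inner derivations into $[H(\pi),a]$. In view of the exact sequence
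\[
H(\pi)\xrightarrow{\ \ad\ }H(\Der\pi)\longrightarrow H(T),
\]
the space $H(\pi)/[H(\pi),a]$ is, up to a shift, a subquotient of $H(T)$. It suffices to show that it has infinite dimension.

If not, $H(\pi)$ is a finitely generated module over $\Q[\ad a]$, and its graded pieces have bounded dimension. But the kernel of the split surjection $\pi\to\pi_Y$ is the free dg Lie algebra on the complex $U\pi_Y\otimes a$. Its homology is a free Lie algebra on at least two generators, whose graded pieces have unbounded dimension.
\end{proof}

\subsection{Two estimates}

From now on assume that $H^p(T)=0$ for $p>m$. If $F$ is a semifree module with generators in degrees $\ge a$, then
\begin{equation}\label{eq:estimate}
H^p\Hom_A(F,T)=0\qquad\text{for }p>m-a .
\end{equation}
Indeed, a null-homotopy of a closed map of degree $p$ can be built one generator at a time, and the obstruction at a generator $f$ lies in $H^{p+|f|}(T)=0$.

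Put $\Omega_P=\Omega\otimes_AP$. It contains $\Omega$, so we may regard $\delta$ as a derivation with values in $\Omega_P$. The natural map $\lambda:\Omega_P\to\Omega\otimes_A\Q=Z$ is a surjective quasi-isomorphism, with $\lambda\delta=\ell$. Both $\Omega_P$ and $P\otimes Z$ are semifree resolutions of $Z$. Choose a homotopy equivalence $\iota:P\otimes Z\to\Omega_P$ over $Z$.

\begin{lemma}\label{lem:socle}
\begin{enumerate}
\item[(a)] A closed derivation $\theta\in T$ of degree $\ge m-1$ can be written $\theta=\tilde\theta\delta$, where $\tilde\theta:\Omega_P\to A$ is closed and $A$-linear.
\item[(b)] $H^p\Hom_A(P,A)=0$ for $p>m+n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Hom_A(\Omega_P,A)=\Hom_A(P,T)$. For (a), extend $1\mapsto\theta$ to a closed map $P\to T$, one generator at a time. The obstruction at a generator $f\ne1$ lies in $H^{|\theta|+|f|+1}(T)$, which is zero since $|f|\ge1$.

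For (b), the complex $\Hom_A(P\otimes Z,A)\simeq\Hom_A(P,T)$ has no cohomology above degree $m$, by \eqref{eq:estimate}. It has $\Hom_A(P\otimes Z^n,A)$ as a direct factor.
\end{proof}

For a module $M$, let $\Diff^2(A,M)$ be the complex of differential operators $A\to M$ of order at most $2$ which kill $1$. It equals $\Hom_A(J,M)$, where $J=I/I^3$ and $I$ is the kernel of multiplication $A\otimes A\to A$. The exact sequence
\begin{equation}\label{eq:jets}
0\longrightarrow S^2_A\Omega\longrightarrow J\longrightarrow\Omega\longrightarrow0
\end{equation}
shows that $J$ is semifree. Hence $\Diff^2(A,-)$ preserves surjections and quasi-isomorphisms.

\begin{lemma}\label{lem:diff}
The map $H^m(T)\to H^m\Diff^2(A,A)$ is injective.
\end{lemma}

\begin{proof}
By \eqref{eq:jets}, the kernel is a quotient of $H^{m-1}\Hom_A(S_A^2\Omega,A)$. This is a direct summand of
\[
H^{m-1}\Hom_A(\Omega\otimes_A\Omega,A)=H^{m-1}\Hom_A(\Omega,T),
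\]
which vanishes by \eqref{eq:estimate}, since $n\ge2$.
\end{proof}

\subsection{Proof of the Main Obstruction Theorem}

Put $m=i+j$, and note that $i,j\ge m-1$. Let $\theta,\theta'\in T$ be closed derivations of degrees $i$ and $j$. Write $\theta=\tilde\theta\delta$ and $\theta'=\tilde\theta'\delta$, as in Lemma \ref{lem:socle}. We first prove:
\begin{quote}
$(*)$\quad if $\ell\theta'$ vanishes on $Z^n$, then $\theta\theta'$ is a coboundary in $\Diff^2(A,A)$.
\end{quote}
Since $j\ge0$, the derivation $\theta'$ preserves $\bar A$ and $\bar A^2$. So $\ell\theta'$ is determined by its values on $Z$, and by hypothesis these lie in $Z'=Z^{>n+j}$. Lift $\ell\theta'$ to a closed operator $\gamma\in\Diff^2(A,P\otimes Z')$. The closed operators $\iota\gamma$ and $\delta\theta'$ have the same image under the quasi-isomorphism $\lambda$, so they are cohomologous in $\Diff^2(A,\Omega_P)$. Therefore
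\[
\theta\theta'=\tilde\theta\delta\theta'\quad\text{is cohomologous to}\quad\tilde\theta\iota\gamma .
\]
The restriction of $\tilde\theta\iota$ to $P\otimes Z'$ is closed of degree $i$. Its components lie in degrees $p>i+n+j=m+n$ of $\Hom_A(P,A)$. By Lemma \ref{lem:socle}(b) it is a coboundary, and $(*)$ follows. The same argument applies with the roles of $\theta$ and $\theta'$ exchanged.

Now choose $\theta,\theta'$ with $[\theta,\theta']\ne0$ in $H^m(T)$. By Lemma \ref{lem:diff}, the products $\theta\theta'$ and $\theta'\theta$ are not both coboundaries in $\Diff^2(A,A)$. Exchanging names if necessary, $(*)$ gives $z\in Z^n$ with $\ell\theta'(z)\ne0$. As $z$ has lowest degree, $dz=0$. Hence
\[
\epsilon:P\longrightarrow A,\qquad\epsilon(f)=\tilde\theta'(\delta z\otimes f),
\]
is closed and $A$-linear, and $\epsilon(1)=\theta'(z)$. By Lemma \ref{lem:sphere}, $X$ is rationally $Y\vee S^q$.

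For a sphere, $H^0(T)$ has dimension one and $H^1(T)=0$, so the bracket in question vanishes. Thus $Y$ is not contractible, and Lemma \ref{lem:wedge} completes the proof. \qed

\section{Examples and computations}\label{examples}

\subsection{Rigid spaces}

For $D=0$ every model is a $D$-model. So every space is rationally a retract of a space $X$ with $H(T_X)=0$, and the retraction can be made as highly connected as we like.

If such an $X$ is not contractible, it has infinite dimensional homotopy and infinite dimensional cohomology. For if $z$ is a generator of top degree in the minimal model, then $\partial/\partial z$ is a non-zero class in $H(T_X)$. If instead $H^k(X)$ is the top cohomology group, then $H^{k-n}(T_X)=\Hom(Z^n,H^k(X))\ne0$. The infinite tower in \S\ref{rigid} therefore cannot be avoided.

\subsection{Quadratic cones}

Let a connected linear algebraic group $G$ act on finite dimensional spaces $V$ and $W$, and let $q:V\to W$ be an equivariant quadratic map. Put $D=\fg\oplus V\oplus W$, in degrees $0,1,2$, with $[v,v]=2q(v)$. This is an algebraic dg Lie algebra with zero differential.

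For each $c\ge3$, the Main Theorem gives a $(c-1)$-connected space $X$ with
\[
H(T_X)=H^*(X)\otimes(\fg\oplus V\oplus W).
\]
The map $D\to T_X$ is an isomorphism on $H^p$ for $p<c$. By the equivalence theorem of \cite{GM}, the deformations of $X$ over an Artin local algebra are the solutions of $q(v)=0$, modulo $\exp\fg$.

Suppose $q\ne0$, and let $X$ be any space whose tangent cohomology agrees with $D$ in degrees $\le2$. By the Main Obstruction Theorem, $H^p(T_X)\ne0$ for some $p\ge3$.

\subsection{Wedges and projective planes}

The exception in the Main Obstruction Theorem does occur. For a wedge of spheres, $\pi$ is free with zero differential. If $X=S^3\vee S^3$, then $H^0(T_X)=\mathfrak{gl}_2$ and there is no cohomology in positive degrees. If $X=S^2\vee S^3\vee S^4$, let $x,y,z$ be the generators of $\pi$, and write $x\partial y$ for the derivation which sends $y$ to $x$ and kills the other generators. The top cohomology is $H^2$, spanned by $x\partial z$. It is the bracket, up to sign, of the classes $x\partial y$ and $y\partial z$ in $H^1$. In both cases the negative part is infinite, as the theorem requires.

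Other brackets into the top degree need not vanish. For $X=\mathbf{CP}^2$, with model $S(x,y)$ and $dy=x^3$, the tangent cohomology has a basis of four classes, with leading terms
\[
\partial/\partial y,\qquad x\,\partial/\partial y,\qquad x\,\partial/\partial x,\qquad x^2\,\partial/\partial x,
\]
in degrees $-5,-3,0,2$. The bracket $H^0\otimes H^2\to H^2$ is not zero, although $X$ has no sphere as a wedge summand.

\subsection{Open questions}\label{questions}

The first question is to describe the dg Lie algebras which are exactly representable. Elliptic spaces have finite dimensional tangent cohomology, and the Main Theorem gives spaces for which it is zero. Is every space with non-zero, finite dimensional tangent cohomology elliptic?

The second concerns finite type. Both of our proofs use it, and for a space of infinite type we have no reason to expect even the algebraicity of $H^0$. Can $\mathfrak{sl}_2$, or the Lie algebra of the double point, be represented by a free dg Lie algebra $\pi$ which is not of finite type, or by one with generators in all degrees?

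\end{document}
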